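\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Bred}{\lfloor B \rfloor}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\oY}{\overline Y}
\newcommand{\oS}{\overline S}
\newcommand{\inv}{^{-1}}
\newcommand{\red}{_{\rm red}}
\newcommand{\defn}[1]{{\bf #1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\title{Stable limits and logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
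\begin{abstract}
  Let $(X,B+\epsilon D)$ be log canonical, with $D$ an effective
  Cartier divisor and $\epsilon>0$. Alexeev proved that $D$ is $S_2$
  and that $\Bred\cap D$ is $S_1$, and applied this to limits of
  stable pairs. We obtain both statements from one extension lemma for
  functions, proved directly from Deligne's theorem on logarithmic
  forms. Neither the Ambro--Fujino torsion-freeness theorem nor the
  structure theory of log canonical centers is used, and for stable
  limits no vanishing theorem is needed.
\end{abstract}
\maketitle
\tableofcontents

Let $(C,0)$ be a pointed nonsingular curve, and consider a family of
log canonical stable pairs, or stable maps, over $C\setminus 0$. After
a base change, the log Minimal Model Program completes it to a family
$(X,B)\to C$ for which $(X,B+X_0)$ is log canonical. To recognize the
central fiber as a stable pair, one has to control its depth. This
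note gives a short proof of the following theorem of Alexeev
\cite[Thm.~0.1]{Ale08}, established earlier by Hassett \cite{Has01}
for surfaces with reduced boundary.

\begin{theorem}\label{thm:main}
  In the stable log canonical completion $(X,B)\to C$,
  \begin{enumerate}
  \item the fiber $X_0$ satisfies $S_2$, and
  \item the scheme $\lfloor B_0\rfloor=\Bred\cap X_0$ satisfies $S_1$.
  \end{enumerate}
\end{theorem}

This is the case $\epsilon=1$ of a local result
\cite[Thm.~0.3]{Ale08}, which we also prove in full.

\begin{theorem}\label{thm:local}
  Suppose that $D$ is an effective Cartier divisor on a pair $(X,B)$,
  and that $(X,B+\epsilon D)$ is log canonical for some $\epsilon>0$.
  Then $D$ satisfies $S_2$, and $\Bred\cap D$ has no embedded
  components.
\end{theorem}

Alexeev's $S_3$ criterion and the case of $\bQ$-Cartier $D$ follow in
a few lines, see Corollary~\ref{cor:S3} and Remark~\ref{rem:QCartier}.

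The shortest earlier proofs known to us are those of Fujino
\cite[\S4.3]{Fuj09}, for the depth of $X$, and of Koll\'ar
\cite[Thm.~3]{Kol11}, \cite[\S7.3]{Kol13}, who also treats semi log
canonical pairs and more general sheaves. Like the original proof, they
compare two Leray spectral sequences. One is controlled by
Kawamata--Viehweg vanishing and duality, the other by the
torsion-freeness theorem of Ambro and Fujino \cite{Amb03,Fuj09}. The
latter carries most of the weight. It is derived from injectivity
theorems, which in turn rest on Deligne's theorem \cite{Del71}.

We go from Deligne's theorem to the conclusion in one step. Both parts
of Theorem~\ref{thm:local} say that a function, given on a divisor away
from a small subset, extends to $X$. On a resolution, local extensions
define a cocycle. The log canonical condition supplies a multivalued
volume form $\sigma$ whose product with this cocycle has logarithmic
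poles, and by Deligne's theorem the product is a coboundary. Dividing
by $\sigma$ and averaging gives the required function on $X$. Its
regularity has to be checked only in codimension one, so no higher
direct images enter. This is Lemma~\ref{lem:extension}. Besides
resolution of singularities, the only other substantial input for
Theorem~\ref{thm:main} is Grothendieck's connectedness theorem for
local rings. For $\epsilon<1$ we use Grauert--Riemenschneider vanishing
in its place.

Several ideas are borrowed. The form in which we use Deligne's theorem
comes from Esnault--Viehweg \cite[\S5]{EV92} and Ambro \cite{Amb14}.
Taking roots and adding a general hypersurface are standard devices in
proofs of injectivity theorems. The statement of
Lemma~\ref{lem:extension} could be deduced from torsion-freeness, and
is close to \cite[Lemma~4.2]{Amb06}. Alexeev derived $S_2$ along $D$
for $\Bred$ from seminormality and a connectedness property. That
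connectedness is automatic for a Cartier divisor is known, see
\cite{Kol16} and \cite[Lemma~2.93]{Kol23}. It is combined with weak
normality in \cite{CFM26} to prove $S_2$ in the perfectoid pure
setting, and \cite[Thm.~C]{BBP26} is a related result for stable limits
in positive characteristic. What this note contributes is the direct
proof of the extension lemma and the reduction of both parts of the
theorem to it.

The ground field $k$ is algebraically closed of characteristic zero.
The $S_3$ criterion fails in every positive characteristic
\cite[Thm.~1.3]{ABP24}.

\section{Definitions and quoted theorems}
\label{sec:definitions}

Our \defn{varieties} are reduced and irreducible. A \defn{pair} $(X,B)$
is a normal variety with an effective $\bQ$-divisor such that $K_X+B$
is $\bQ$-Cartier. On a resolution $f:Y\to X$ define $B_Y$ by
$K_Y+B_Y=f^*(K_X+B)$ and $f_*B_Y=B$. The pair is \defn{log canonical}
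(lc) if the coefficients of $B_Y$ are $\le1$ on every resolution; one
log resolution suffices. The finitely many images of divisors with
coefficient $1$ are then the \defn{lc centers}, see \cite{KM98}. We
identify an effective integral divisor with the subscheme it defines,
and write snc for simple normal crossing.

Two elementary facts will be used. First, an equidimensional affine
scheme of finite type without embedded components is $S_2$ if and only
if regular functions extend across closed subsets of codimension
$\ge2$. Second, a reduced snc divisor $T$ is \defn{seminormal}: a
finite bijection $T'\to T$ with $T'$ reduced is an isomorphism. Indeed,
it has a section over each nonsingular component of $T$, and these
sections glue.

The following two classical theorems are the inputs for
Theorem~\ref{thm:main}.

\begin{theorem}[Deligne]\label{thm:Deligne}
  Let $Z$ be a reduced snc divisor on a nonsingular projective variety
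  $V$. Then the restriction map
  \[
    H^1\big(V,\omega_V(Z)\big)\to H^1(V\setminus Z,\omega_V)
  \]
  is injective.
\end{theorem}
\begin{proof}
  We may assume $k=\bC$. Let $n=\dim V$. By
  \cite[3.1.8, 3.2.13]{Del71}, the complex $\Omega^\bullet_V(\log Z)$
  computes the cohomology of $V\setminus Z$, and its Hodge spectral
  sequence degenerates at $E_1$. Its last term is $\omega_V(Z)$, so
  $H^1(V,\omega_V(Z))$ injects into $H^{n+1}(V\setminus Z,\bC)$. This
  injection factors through $H^1(V\setminus Z,\omega_V)$.
\end{proof}

\begin{theorem}[Grothendieck]\label{thm:connected}
  Let $A$ be a complete Noetherian local domain of dimension $n\ge 3$,
  and let $t$ lie in its maximal ideal. Then $\Spec A/(t)$ remains
  connected after removing a closed subset of dimension $\le n-3$.
\end{theorem}
\begin{proof}
  This is a special case of \cite[XIII, Thm.~2.1]{Gro68}. It holds in
  any characteristic.
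\end{proof}

\section{$S_2$ and resolutions}
\label{sec:resolutions}

\begin{setup}\label{setup}
  Theorem~\ref{thm:local} is local, and $\epsilon$ may be decreased. So
  we assume that $\epsilon\in\bQ$, that $X\subset\bA^N$ is affine of
  dimension $n$, that $D=\dv t$, and that $K_X+B\sim_\bQ0$.

  Let $f:\oY\to\overline X$ be a projective resolution of the closure
  of $X$ in $\bP^N$. Let $H$ be the pullback of the hyperplane at
  infinity, and put $Y=\oY\setminus H=f\inv(X)$. We choose $f$ so that
  $H$, the exceptional locus, and the strict transforms of $B$ and $D$
  together have snc support $R$, and so that the strict transform of
  $\Bred$ is nonsingular. We also write $f$ for $Y\to X$.
\end{setup}

In this section $W\subset D$ is a closed subset with $\dim W\le n-3$,
and $\phi$ is a regular function on $D\setminus W$. We show that $\phi$
becomes regular on the resolution. The lc condition plays no role here.

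\begin{lemma}\label{lem:reduced}
  Assume that $D$ is reduced, and let $T=(f^*D)\red$. Then the pullback
  of $\phi$ to $T\setminus f\inv(W)$ extends to a regular function on
  $T$.
\end{lemma}
\begin{proof}
  The function $\phi$ is regular on the normalization of $D$. Hence
  $D'=\Spec\cO(D)[\phi]$ has pure dimension $n-1$, and $D'\to D$ is
  finite, surjective, and an isomorphism over $D\setminus W$.

  Let $x\in W$ be a closed point. The ring $A=\widehat\cO_{X,x}$ is a
  domain because $X$ is normal. The base change of $D'$ to
  $\Spec A/(t)$ is the disjoint union of the schemes
  $\Spec\widehat\cO_{D',y}$, for $y$ lying over $x$. Remove the
  preimage of $W$. Each piece stays nonempty, and the union becomes
  connected by Theorem~\ref{thm:connected}. So there is only one $y$.

  Thus $(T\times_DD')\red\to T$ is a finite bijection, hence an
  isomorphism. This lifts $T\to D$ to $D'$, where $\phi$ is regular.
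\end{proof}

The next lemma is needed only for $\epsilon<1$. It is the usual first
half of the proofs in \cite{Ale08,Fuj09,Kol11}.

\begin{lemma}\label{lem:nonreduced}
  For any $D$, the pullback of $\phi$ to $f^*D\setminus f\inv(W)$
  extends to a regular function on the scheme $f^*D$.
\end{lemma}
\begin{proof}
  Put $F=f\inv(W)$. The Grauert--Riemenschneider theorem
  \cite[2.68]{KM98} says that $R^if_*\omega_Y=0$ for $i>0$. By
  Grothendieck duality \cite{Har66},
  \[
    H^i_F(Y,\cO_Y)=
    H^{i-n}\big(\Hom(f_*\omega_Y,\,R\Gamma_W\omega_X^\bullet)\big),
  \]
  where $R\Gamma_W\omega_X^\bullet$ is represented by a complex of
  injectives in degrees $\ge-\dim W$. So $H^i_F(Y,\cO_Y)=0$ for
  $i\le2$. Since $\cO_{f^*D}=\cO_Y/t\cO_Y$, this gives
  $H^1_F(\cO_{f^*D})=0$, and the extension exists.
\end{proof}

\section{Extension and singularity theorems}
\label{sec:extension}

We keep Setup~\ref{setup}.

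\begin{lemma}\label{lem:extension}
  Let $S$ be an effective integral divisor on $Y$. Suppose that
  $K_Y+S+\Theta\sim_\bQ0$ for a $\bQ$-divisor $\Theta$ on $Y$,
  supported on $R$, such that
  \begin{enumerate}
  \item[(a)] the coefficients of $\Theta$ are $\le1$, and
  \item[(b)] $f_*\Theta$ is effective, and its support contains that of
    $D$.
  \end{enumerate}
  Let $\phi$ be a regular function on $S$ which, away from $f\inv(D)$,
  is the restriction of a regular function $\psi$ on
  $Y\setminus f\inv(D)$. Then there is a regular function $h$ on $X$
  whose restriction to $S$ equals $\phi$ at the generic point of every
  nonexceptional component of $S$.
\end{lemma}
\begin{proof}
  Let $\oS$ be the closure of $S$ in $\oY$. For some $r\ge0$, the
  function $\phi$ extends to a section of $\cO_{\oS}(rH)$. On an affine
  cover $\{Y_i\}$ of $\oY$, lift this section to sections $\phi_i$ of
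  $\cO_{\oY}(rH)$, viewed as rational functions. The differences
  $\phi_i-\phi_j$ are sections of $\cO_{\oY}(rH-\oS)$.

  \smallskip
  \emph{Step 1: the form.} For some $m\ge1$ there is a rational section
  $\theta$ of $\omega_{\oY}^{\otimes m}$ whose divisor on $Y$ is
  $-m(S+\Theta)$. Let $g$ be a general polynomial of degree $d\gg0$ on
  $\bA^N$. Then $\dv g=G-dH$ on $\oY$, where by Bertini's theorem $G+R$
  is a reduced snc divisor. Consider the reduced snc divisor
  \[
    \Sigma=G\cup H\cup f\inv(D)\cup\Supp\Theta .
  \]
  If $u$ is a local section of $\cO_{\oY}(rH-\oS)$, then $u^m\theta/g$
  is a section of $\omega_{\oY}(\Sigma)^{\otimes m}$. On $Y$ this holds
  by (a), and along $H$ it holds because $d$ is large.

  Write $\theta/g=v\beta^{\otimes m}$, with $\beta$ a rational $n$-form
  and $v\in k(X)$. The field $L=k(X)(\sqrt[m]{v})$ is Galois over
  $k(X)$. Choose a nonsingular projective model $p:V\to\oY$ of $L$ on
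  which $Z=p\inv(\Sigma)\red$ is snc. Then $\sigma=\sqrt[m]{v}\,\beta$
  is a rational $n$-form on $V$ with $\sigma^{\otimes m}=\theta/g$.
  Logarithmic forms pull back to logarithmic forms. Therefore
  \begin{equation}\label{eq:log}
    u\in\cO_{\oY}(rH-\oS)
    \quad\Longrightarrow\quad u\sigma\in\omega_V(Z).
  \end{equation}

  \smallskip
  \emph{Step 2: the function.} By \eqref{eq:log}, the forms
  $(\phi_i-\phi_j)\sigma$ are a \v Cech cocycle of $\omega_V(Z)$ for
  the cover $\{p\inv(Y_i)\}$. On $V\setminus Z$ this cocycle is the
  coboundary of the forms $(\phi_i-\psi)\sigma$, which are regular
  there by \eqref{eq:log} again. By Theorem~\ref{thm:Deligne} its class
  on $V$ is zero. The first \v Cech cohomology of any cover injects
  into $H^1$, so
  \[
    (\phi_i-\phi_j)\sigma=\alpha_i-\alpha_j
    \quad\text{for some}\quad
    \alpha_i\in H^0\big(p\inv(Y_i),\omega_V(Z)\big).
  \]
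  The element $\phi_i-\alpha_i/\sigma$ of $L$ is thus independent of
  $i$. Let $h\in k(X)$ be the average of its Galois conjugates. Then
  $\phi_i-h$ is the average of the conjugates of $\alpha_i/\sigma$.

  \smallskip
  \emph{Step 3: codimension one.} Let $\Gamma\subset Y$ be a
  nonexceptional prime divisor, and choose $Y_i$ meeting it. Let $s$
  and $b$ be the coefficients of $\Gamma$ in $S$ and in $\Theta+G/m$.
  By (b), we have $b>0$ if $\Gamma\subset\Sigma$, and $b=0$ otherwise.

  Each extension of $\ord_\Gamma$ to $L$ has the form
  $\frac1e\ord_{\Gamma'}$, where $\Gamma'\subset V$ is a prime divisor
  dominating $\Gamma$ with ramification index $e$. The Hurwitz formula
  gives $\ord_{\Gamma'}\sigma=e-1-e(s+b)$. The form $\alpha_i$ has at
  most a simple pole along $\Gamma'$, and none unless
  $\Gamma\subset\Sigma$. Hence
  \[
    \tfrac1e\ord_{\Gamma'}(\alpha_i/\sigma)\ \ge\
    \begin{cases}
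      s-1+b & \text{if }\Gamma\subset\Sigma,\\
      s-1+1/e & \text{otherwise.}
    \end{cases}
  \]
  In both cases the bound exceeds $s-1$. Since this is true for every
  extension of $\ord_\Gamma$, averaging gives
  $\ord_\Gamma(\phi_i-h)>s-1$. This order is an integer or $\infty$, so
  \[
    \ord_\Gamma(\phi_i-h)\ge s .
  \]
  Thus $h$ has no pole along $\Gamma$, and it agrees with $\phi$ on $S$
  at the generic point of $\Gamma$ if $s>0$. As $X$ is normal, $h$ is
  regular on $X$.
\end{proof}

The two halves of Theorem~\ref{thm:local} come from different choices
of $S$.

\begin{theorem}\label{thm:S2}
  If $(X,B+\epsilon D)$ is lc, then $D$ satisfies $S_2$.
\end{theorem}
\begin{proof}
  Since $X$ is normal, $D$ has no embedded components. Let $\phi$ be a
  regular function on $D\setminus W$, where $\dim W\le n-3$. We have to
  extend it to $D$.

  If $\epsilon=1$, then $D$ is reduced. Choose a rational $\delta>0$
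  with $\delta f^*D\le T=(f^*D)\red$, and put
  \[
    S=T,\qquad \Theta=B_Y+f^*D+(\delta f^*D-T).
  \]
  Then $\Theta\le B_Y+f^*D$ and $f_*\Theta=B+\delta D$, so (a) and (b)
  hold. By Lemma~\ref{lem:reduced}, $\phi$ extends to $S$.

  For arbitrary $\epsilon$, put instead
  \[
    S=f^*D,\qquad \Theta=B_Y+\epsilon f^*D.
  \]
  Again (a) and (b) hold, and $\phi$ extends to $S$ by
  Lemma~\ref{lem:nonreduced}.

  In either case $K_Y+S+\Theta\sim_\bQ0$, because $f^*D\sim0$, and $S$
  is supported on $f\inv(D)$. So Lemma~\ref{lem:extension} applies with
  $\psi=0$. The resulting function $h|_D$ equals $\phi$ at the generic
  points of $D$, hence on all of $D\setminus W$.
\end{proof}

\begin{theorem}\label{thm:S1}
  If $(X,B+\epsilon D)$ is lc and $P$ is any sum of components of
  $\Bred$, then the scheme $P\cap D$ satisfies $S_1$.
\end{theorem}
\begin{proof}
  By the lc condition, $P$ is reduced and shares no component with $D$.
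  So $t$ is a nonzerodivisor on $P$, and $P\cap D$ has pure dimension
  $n-2$. Let $a\in\cO(X)$ be a function whose image in $\cO_{P\cap D}$
  is supported on a closed set $W$ with $\dim W\le n-3$. We have to
  show that this image is zero.

  The function $a/t$ is regular on $P\setminus W$, hence on the
  normalization of $P$, hence on the nonsingular strict transform
  $P_Y\subset Y$. Apply Lemma~\ref{lem:extension} with
  \[
    S=P_Y,\qquad \Theta=B_Y+\epsilon f^*D-P_Y,\qquad \psi=a/t .
  \]
  Condition (a) holds by log canonicity, and (b) holds because
  $f_*\Theta=(B-P)+\epsilon D$. We get $h\in\cO(X)$ such that $a-th$
  vanishes at the generic points of $P$, and therefore on $P$. So $a$
  is zero in $\cO_{P\cap D}$.
\end{proof}

This proves Theorem~\ref{thm:local}. The $S_3$ criterion
\cite[Lemma~0.2]{Ale08}, which was the starting point of the original
proof, is now a consequence.

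\begin{corollary}\label{cor:S3}
  Let $(X,B)$ be any lc pair, and let $x\in X$ be a closed point that
  is not an lc center. Then $\depth\cO_{X,x}\ge\min\{3,\dim X\}$.
\end{corollary}
\begin{proof}
  We may assume that $X$ is affine of positive dimension. Choose
  $t\ne0$ which vanishes at $x$ and does not vanish identically on any
  lc center, and put $D=\dv t$. On a log resolution of $B+D$, no
  component of the pullback of $D$ has coefficient $1$ in $B_Y$. So
  $(X,B+\epsilon D)$ is lc for small $\epsilon>0$, and $D$ is $S_2$ by
  Theorem~\ref{thm:S2}. Finally,
  $\depth\cO_{X,x}=1+\depth\cO_{D,x}$.
\end{proof}

\begin{remark}\label{rem:QCartier}
  Theorem~\ref{thm:local} remains true if the effective Weil divisor
  $D$ is only $\bQ$-Cartier. Locally there is a cyclic cover
  $\pi:X'\to X$, \'etale in codimension one, on which $D'=\pi^*D$ is
  Cartier, and $(X',\pi^*B+\epsilon D')$ is lc
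  \cite[5.19, 5.20]{KM98}. Taking invariants is exact. Hence $\cO_D$
  and $\cO_{\Bred\cap D}$ are direct summands of $\pi_*\cO_{D'}$ and
  $\pi_*\cO_{\lfloor\pi^*B\rfloor\cap D'}$, and they inherit $S_2$ and
  $S_1$ respectively.
\end{remark}

\section{Limits of one-parameter families}
\label{sec:limits}

We recall the definition of the stable log canonical completion from
\cite[\S4]{Ale08}. One extends the given family over $C$, performs
semistable reduction after a base change, and passes to the relative
log canonical model, with the central fiber included in the boundary.
The only property of the resulting family $(X,B)\to C$ that we need is
that $(X,B+X_0)$ is lc.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The fiber $X_0$ is an effective Cartier divisor. Apply
  Theorems~\ref{thm:S2} and~\ref{thm:S1} with $D=X_0$, $\epsilon=1$ and
  $P=\Bred$. Since $\epsilon=1$, Lemma~\ref{lem:nonreduced} is not
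  used.
\end{proof}

\begin{thebibliography}{CFM$^+$26}

\bibitem[Ale08]{Ale08}
V.~Alexeev, \emph{Limits of stable pairs}, Pure Appl. Math. Q.
\textbf{4} (2008), 767--783, arXiv:math/0607684.

\bibitem[Amb03]{Amb03}
F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math.
\textbf{240} (2003), 214--233.

\bibitem[Amb06]{Amb06}
F.~Ambro, \emph{Basic properties of log canonical centers},
arXiv:math/0611205.

\bibitem[Amb14]{Amb14}
F.~Ambro, \emph{An injectivity theorem}, Compos. Math. \textbf{150}
(2014), 999--1023, arXiv:1209.6134.

\bibitem[ABP24]{ABP24}
E.~Arvidsson, F.~Bernasconi, and Zs.~Patakfalvi, \emph{On the
properness of the moduli space of stable surfaces over
$\mathbb Z[1/30]$}, Moduli \textbf{1} (2024), e3.

\bibitem[BBP26]{BBP26}
J.~Baudin, F.~Bernasconi, and Q.~Posva, \emph{Witt Cohen--Macaulayness
of log canonical threefolds}, arXiv:2612.38582.

\bibitem[CFM$^+$26]{CFM26}
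H.~Cai, A.~Fayolle, L.~Ma, K.~Schwede, I.~Smirnov, K.~Tucker, and
J.~Waldron, \emph{Perfectoid pure and signature pairs},
arXiv:2610.22059.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
\textbf{40} (1971), 5--57.

\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV
Seminar 20, Birkh\"auser, 1992.

\bibitem[Fuj09]{Fuj09}
O.~Fujino, \emph{Introduction to the log minimal model program for log
canonical pairs}, arXiv:0907.1506.

\bibitem[Gro68]{Gro68}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland,
1968, arXiv:math/0511279.

\bibitem[Har66]{Har66}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20,
Springer, 1966.

\bibitem[Has01]{Has01}
B.~Hassett, \emph{Stable limits of log surfaces and Cohen--Macaulay
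singularities}, J. Algebra \textbf{242} (2001), 225--235.

\bibitem[Kol11]{Kol11}
J.~Koll\'ar, \emph{A local version of the Kawamata--Viehweg vanishing
theorem}, Pure Appl. Math. Q. \textbf{7} (2011), 1477--1494,
arXiv:1005.4843.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Univ. Press, 2013.

\bibitem[Kol16]{Kol16}
J.~Koll\'ar, \emph{Variants of normality for Noetherian schemes}, Pure
Appl. Math. Q. \textbf{12} (2016), 1--31.

\bibitem[Kol23]{Kol23}
J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge
Univ. Press, 2023.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\end{thebibliography}

\end{document}
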